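\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BL}{\mathrm{BL}_1}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Bootstrap testing without the Delta-method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Derumigny, Galanis, Schipper and
van der Vaart on the limit distributions of a test statistic and of its bootstrap
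version under a general resampling scheme. Replacing a test function by a Lipschitz
envelope yields one inequality between bounded Lipschitz distances. All parts of the
theorem follow from it: the unconditional limit, and the conditional limits in outer
probability and outer almost surely. The proof uses no Delta-method, no continuous
mapping theorem and no extension of the derivative. We also shorten the proof that
mismatched bootstrap statistics have vanishing power.

\medskip\noindent
\textbf{Keywords:} Bootstrap test, bounded Lipschitz distance, conditional weak
convergence, Hadamard differentiability, Lipschitz envelope.

\smallskip\noindent
\textbf{MSC2020:} Primary 62G09, 62G10; secondary 60B10, 62E20.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be an i.i.d.\ sample from a distribution $H$, with empirical
measure $\HH_n$, and let $\phi$ map distributions into a normed space $E$. Consider
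testing
\[
 \mathcal H_0:\phi(H)=0\quad\text{versus}\quad\mathcal H_1:\phi(H)\neq0 .
\]
A bootstrap test draws $n$ new observations from a data-dependent measure $R_n$,
forms their empirical measure $\HH_n^*$, and compares the first of the statistics
\begin{equation}\label{eq:statistics}
 T_n=\sqrt n\,\|\phi(\HH_n)\|,\qquad T_n^*=\sqrt n\,\|\phi(\HH_n^*)-\phi(R_n)\|
\end{equation}
with a conditional quantile of the second. How to choose $R_n$ and the centring is an
old question, see e.g.\ \cite{HW,BR}. Derumigny, Galanis, Schipper and van der Vaart
\cite{DGSV} show that with the centring in \eqref{eq:statistics} the measure $R_n$
need not satisfy the null hypothesis. Their conclusions on level and consistency rest
on their Theorem~2.8, which gives the limits of $T_n$ and $T_n^*$ for Hadamard
differentiable $\phi$. The purpose of this note is to simplify its proof.

The proof in \cite{DGSV} quotes the functional Delta-method for $T_n$ and develops a
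conditional Delta-method (Lemma~B.1 there) for $T_n^*$. The latter first extends the
derivative of $\phi$ from the tangent space to the whole space, so that the bootstrap
statistic can be linearised. The remainder is then treated twice. Under ordinary
differentiability, one passes to unconditional convergence, proves joint tightness and
applies the Delta-method two more times. Under uniform differentiability, there is a
separate argument with a compact set and a cut-off function. This follows
Theorems~3.9.11 and~3.9.13 in \cite{VW}; see also Theorem~23.9 in \cite{V} and
Theorem~12.1 in \cite{K}. The versions in \cite{BZ1,BZ2} assume that the derivative
extends and that the processes are measurable for the ball $\sigma$-field. The
reformulation in \cite{BK} removes the conditioning, but concerns convergence in
probability only, and leaves the Delta-method itself to be quoted.

We do not linearise. A Lipschitz function of the bootstrap statistic is bounded from
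above by a \emph{non-random} Lipschitz function of the process
$\sqrt n(\HH_n^*-R_n)$, to which the bootstrap central limit theorem applies as it
stands. The loss in this bound has to be evaluated only at the limit process. That
process lies in the tangent space, where the loss tends to zero pointwise, by the
definition of differentiability. Dominated convergence finishes the argument. The
outcome is inequality \eqref{eq:key} below, which holds for finite $n$ and hence
serves all modes of convergence at once.

The ingredients are classical. The envelope is the Pasch--Hausdorff regularisation,
familiar from McShane's extension formula \cite{M} and from proofs of the portmanteau
theorem. That convergence of maps along all convergent sequences of arguments
preserves weak convergence is the idea of the extended continuous mapping theorem (see
\cite{T} and Theorem~1.11.1 in \cite{VW}). Our subtraction of two difference quotients
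is a deterministic form of a step in the proof of Theorem~3.9.11 in \cite{VW}. The
contribution here is their combination into \eqref{eq:key}, for which we know no
earlier source.

Section~\ref{sec:convergence} fixes the definitions, and Section~\ref{sec:main} states
and proves the theorem. We include in the statement a condition on limit points that
appears in Lemma~B.1 of \cite{DGSV} but is not repeated in their Theorem~2.8.
Example~\ref{ex:tangent} shows that the theorem is false without it.
Section~\ref{sec:mismatch}, which is not needed for the main proof, treats bootstrap
statistics with the wrong centring. An appendix compares our conventions with those of
\cite{DGSV}.

\medskip
\textbf{Notation}: All norms are written $\|\cdot\|$, and $d(x,K)$ is the distance from
$x$ to a set $K$. The set $\BL(D)$ consists of the $1$-Lipschitz functions
$D\to[-1,1]$. We write $P^\oo$ and $\EE^\oo$ for outer probability and expectation, and
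$T^\oo$ for the least measurable majorant of a real map $T$. It satisfies
$P(T^\oo>c)=P^\oo(T>c)$ (\cite{VW}, Section~1.2).

\section{General framework}

The measures $H$, $\HH_n$, $R_n$, $\HH_n^*$ and a non-random centre $R(H)$ are viewed as
points of a subset $D_\phi$ of a normed space $D$, and $\phi:D_\phi\to E$. The
underlying probability space is a product, with one factor for the observations and one
for the resampling randomness $Z$. Integration over the second factor is denoted by
$\EE_Z$ or $P_Z$. The maps $\HH_n$ and $R_n$ depend on the observations only. None of
$\HH_n$, $R_n$, $\HH_n^*$ has to be measurable.

\subsection{Ordinary and conditional convergence in distribution}
\label{sec:convergence}

For an arbitrary map $Y$ and a Borel measurable variable $G$, both with values in $D$,
set
\begin{equation}\label{eq:beta}
 \beta(Y,G)=\esssup_{f\in\BL(D)}\bigl|\EE_Zf(Y)^\oo-\EE f(G)\bigr|,
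\end{equation}
and likewise in other normed spaces. This is a function of the observations.
Conditional convergence $Y_n\mid X_1,\ldots,X_n\weak G$, in outer probability or outer
almost surely, means that $\beta(Y_n,G)\to0$ in probability or almost surely. This is
the definition of \cite{DGSV}, written with an essential supremum because each term is
determined only up to a null set (see Appendix~\ref{app}).

When nothing is conditioned on, $\beta(Y,G)$ is the number
$\sup_f|\EE^\oo f(Y)-\EE f(G)|$. For $G$ with a separable law, $Y_n\weak G$ if and only
if these numbers tend to zero (\cite{VW}, Section~1.12). The proof of the main theorem
needs no other result on weak convergence.

We record two immediate consequences of the definitions. First, the absolute value in
\eqref{eq:beta} can be omitted, since $\BL(D)$ is symmetric and
$-f(Y)^\oo\le(-f(Y))^\oo$. Second, if bounded maps satisfy $T_1\le T_2$ on a measurable
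event $A$ determined by the observations, then $\EE_ZT_1^\oo\le\EE_ZT_2^\oo$ almost
surely on $A$. Indeed, $T_2^\oo1_A+T_1^\oo1_{A^c}$ is a measurable majorant of $T_1$.

The two central limit theorems that will be assumed are
\begin{align}
 \GG_n:=\sqrt n(\HH_n-H)&\weak\GG_H,\label{eq:clt}\\
 \GG_n^*:=\sqrt n(\HH_n^*-R_n)\mid X_1,\ldots,X_n&\weak\GG_{R(H)},\label{eq:bclt}
\end{align}
for tight Borel measurable variables $\GG_H$ and $\GG_{R(H)}$ in $D$.

\subsection{Limits of the test statistic and its bootstrap version}
\label{sec:main}

Let $D_0$ be a measurable linear subspace of $D$. Uniform Hadamard differentiability of
$\phi$ at $R$, tangentially to $D_0$, asks for a continuous linear map
$\phi_R':D_0\to E$ with
\begin{equation}\label{eq:hadamard}
 \frac{\phi(r_j+t_jh_j)-\phi(r_j)}{t_j}\to\phi'_R(h)
\end{equation}
whenever $t_j\to0$, $r_j\to R$, $h_j\to h\in D_0$, and both $r_j$ and $r_j+t_jh_j$
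belong to $D_\phi$. Ordinary Hadamard differentiability asks this only for $r_j=R$.

Call a sequence of maps $U_n$ \emph{asymptotically tight along $D_0$} if, for every
$\epsilon>0$ and every subsequence, there are a compact set $K\subset D_0$ and a further
subsequence along which
\begin{equation}\label{eq:tight}
 \limsup P^\oo\bigl(d(U_n,K)\ge\delta\bigr)\le\epsilon,\qquad\text{for all }\delta>0.
\end{equation}
For $D_0=D$, every asymptotically tight sequence has this property, by definition. For
general $D_0$ it is implied by the condition used in \cite{DGSV}, asymptotic tightness
with limit points in $D_0$ (see Appendix~\ref{app}).

\begin{theorem}[\cite{DGSV}, Theorem~2.8]\label{thm:main}
Let $\phi$ be Hadamard differentiable tangentially to $D_0$ at the points $H$ and
$R(H)$. Assume \eqref{eq:clt}, and \eqref{eq:bclt} in outer probability, with both limits
taking values in $D_0$. Assume also one of the following:
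\begin{enumerate}[label=(\alph*)]
\item $\sqrt n\bigl(R_n-R(H)\bigr)$ is asymptotically tight along $D_0$;
\item the differentiability at $R(H)$ is uniform, and $R_n\to R(H)$ in outer
probability.
\end{enumerate}
Then
\begin{align}
 T_n&\weak\|\phi_H'(\GG_H)\|&&\text{if }\phi(H)=0,\label{eq:null}\\
 T_n&\weak\infty&&\text{if }\phi(H)\ne0,\label{eq:alt}\\
 T_n^*\mid X_1,\ldots,X_n&\weak\|\phi_{R(H)}'(\GG_{R(H)})\|
   &&\text{in outer probability.}\label{eq:boot}
\end{align}
In case (b), if both \eqref{eq:bclt} and $R_n\to R(H)$ hold outer almost surely, then
so does \eqref{eq:boot}.
\end{theorem}

\begin{proof}
Abbreviate $R=R(H)$, $G=\GG_{R(H)}$ and $L=\phi_R'$, and put
\[
 W_n=\sqrt n\bigl(\phi(\HH_n)-\phi(H)\bigr),\qquad
 W_n^*=\sqrt n\bigl(\phi(\HH_n^*)-\phi(R_n)\bigr).
\]
In case (a) let $\rho_n(r)=d\bigl(\sqrt n(r-R),K\bigr)$, for a compact set
$K\subset D_0$ to be chosen later. In case (b) let $\rho_n(r)=\|r-R\|$. We show that
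there are constants $\epsilon_m\to0$ such that, for all integers $n\ge m\ge1$,
\begin{equation}\label{eq:key}
 \beta(W_n^*,LG)\le m\,\beta(\GG_n^*,G)+\epsilon_m
 \qquad\text{a.s.\ on }\{\rho_n(R_n)^\oo\le1/m\}.
\end{equation}
On this event the pair $(\GG_n^*,W_n^*)$ belongs to the non-random set
\[
 S_m=\Bigl\{\bigl(\sqrt n(s-r),\sqrt n(\phi(s)-\phi(r))\bigr):\
 n\ge m,\ r,s\in D_\phi,\ \rho_n(r)\le1/m\Bigr\}.
\]

\emph{Step 1: the constants.} For $h\in D_0$ define, with $\sup\emptyset=0$,
\[
 \omega_m(h)=\sup_{(k,w)\in S_m}\bigl(\|w-Lh\|\wedge2\bigr)\,1\{\|k-h\|<2/m\}.
\]
As a supremum of lower semicontinuous functions, $\omega_m$ is Borel measurable. We
claim that $\omega_m(h)\to0$. If not, then along a subsequence there are
$(k_m,w_m)\in S_m$, arising from some $n_m,r_m,s_m$, such that $k_m\to h$ while $w_m$
stays away from $Lh$. In case (b) this contradicts \eqref{eq:hadamard}. In case (a),
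along a further subsequence $\sqrt{n_m}(r_m-R)$ tends to some $a\in K$. Then
$\sqrt{n_m}(s_m-R)\to a+h\in D_0$, and we reach the contradiction
\[
 w_m=\sqrt{n_m}\bigl(\phi(s_m)-\phi(R)\bigr)-\sqrt{n_m}\bigl(\phi(r_m)-\phi(R)\bigr)
 \to L(a+h)-La=Lh.
\]
Thus $\epsilon_m:=\EE\,\omega_m(G)\to0$, by dominated convergence.

\emph{Step 2: the envelope.} Given $f\in\BL(E)$, define $f_m:D\to[-1,1]$ by
\[
 f_m(h)=\sup\Bigl(\{-1\}\cup\bigl\{f(w)-m\|k-h\|:\ (k,w)\in S_m\bigr\}\Bigr).
\]
This is a supremum of $m$-Lipschitz functions, so $f_m/m\in\BL(D)$. Clearly
$f(w)\le f_m(k)$ for $(k,w)\in S_m$. Furthermore, $f_m(h)\le f(Lh)+\omega_m(h)$ for
$h\in D_0$: a term with $\|k-h\|\ge2/m$ is at most $-1$, and any other term is at most
$f(w)\le f(Lh)+\omega_m(h)$. Hence, almost surely on the event in \eqref{eq:key},
\[
 \EE_Zf(W_n^*)^\oo\le\EE_Zf_m(\GG_n^*)^\oo
 \le\EE f_m(G)+m\,\beta(\GG_n^*,G)
 \le\EE f(LG)+\epsilon_m+m\,\beta(\GG_n^*,G).
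\]
Because the absolute value in \eqref{eq:beta} can be omitted, this proves
\eqref{eq:key}.

\emph{Step 3: the limits.} Given $\eta>0$, take $m$ with $\epsilon_m<\eta$. By
\eqref{eq:key}, for $n\ge m$,
\[
 P\bigl(\beta(W_n^*,LG)>2\eta\bigr)\le
 P\bigl(\beta(\GG_n^*,G)>\eta/m\bigr)+P^\oo\bigl(\rho_n(R_n)>1/m\bigr).
\]
In case (b) the right side tends to zero. In case (a) the left side does not depend on
$K$ or $m$, and choosing $K$ from \eqref{eq:tight} shows that each of its subsequences
has a further subsequence with limit superior at most $\epsilon$. As $\epsilon$ is
arbitrary, it tends to zero. Under the almost sure assumptions, \eqref{eq:key} gives
$\limsup_n\beta(W_n^*,LG)\le\epsilon_m$ almost surely, for every $m$. Both versions of
\eqref{eq:boot} follow, since $f(\|\cdot\|)\in\BL(E)$ for $f\in\BL(\RR)$.

Finally, use \eqref{eq:key} as in case (a) with $R_n=R=H$ and $K=\{0\}$, with $\HH_n$
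and $\GG_H$ in the roles of $\HH_n^*$ and $G$, and with nothing conditioned on. Then
$\rho_n(R_n)=0$, and \eqref{eq:clt} gives $\beta\bigl(W_n,\phi_H'(\GG_H)\bigr)\to0$,
whence $\|W_n\|\weak\|\phi_H'(\GG_H)\|$. If $\phi(H)=0$, this is \eqref{eq:null}.
Otherwise \eqref{eq:alt} follows from $T_n\ge\sqrt n\|\phi(H)\|-\|W_n\|$.
\end{proof}

\begin{remark}\label{rem:vector}
The proof gives the convergence of the $E$-valued variables themselves:
$W_n\weak\phi_H'(\GG_H)$ and $W_n^*\mid X_1,\ldots,X_n\weak\phi'_{R(H)}(\GG_{R(H)})$.
It never uses that $\HH_n$ and $\HH_n^*$ are empirical measures. So the ordinary and the
conditional Delta-method are consequences of \eqref{eq:key}. Statistics with estimated
parameters, as in Section~3 of \cite{DGSV}, are handled by taking $D\times\RR^d$ for $D$.
\end{remark}

In (a), asymptotic tightness in $D$ alone would not be enough.

\begin{example}[Centres outside the tangent space]\label{ex:tangent}
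Identify a distribution on the three points $(1,0)$, $(-1,0)$, $(0,1)$ with its mean in
$D=\RR^2$. Let $H=R(H)$ be uniform on the first two points, so that it is identified
with $0$, and let $R_n=(1-n^{-1/2})H+n^{-1/2}\delta_{(0,1)}$. By the Lindeberg theorem,
\eqref{eq:clt} and \eqref{eq:bclt} hold with limit $(N,0)$, for a standard normal $N$.
This limit lies in $D_0=\RR\times\{0\}$. The map $\phi(x,y)=|x|\wedge|y|$ is Hadamard
differentiable at $0$ tangentially to $D_0$, with derivative zero. The sequence
$\sqrt n(R_n-H)=(0,1)$ is constant, hence tight. However,
\[
 T_n^*=\phi\bigl(\GG_n^*+(0,1)\bigr)\weak|N|\wedge1,
\]
whereas the right side of \eqref{eq:boot} is zero.
\end{example}

\subsection{Mismatched bootstrap statistics}
\label{sec:mismatch}

Theorem~2.12 in \cite{DGSV} concerns two combinations in which the centring does not
match the resampling scheme:
\begin{enumerate}[label=(\roman*)]
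\item $R_n=\HH_n$ and $\tilde T_n=\sqrt n\|\phi(\HH_n^*)\|$;
\item $\phi(R_n)=0$ and $\tilde T_n=\sqrt n\|\phi(\HH_n^*)-\phi(\HH_n)\|$.
\end{enumerate}
As is done there, we take $T_n$ and $\tilde T_n$ to be measurable. Let $\tilde\xi_n$ be
the smallest $t$ with $P_Z(\tilde T_n\le t)\ge1-\alpha$. Write $W=\phi_H'(\GG_H)$ and
$W^*=\phi'_{R(H)}(\GG_{R(H)})$, and let $S$ be the support of $W^*$. The proof below
keeps from \cite{DGSV} the idea of bounding the norm from below by a norming functional,
but needs no reproducing kernel Hilbert space or series expansion.

\begin{theorem}\label{thm:mismatch}
In the setting of Theorem~\ref{thm:main}, let $\GG_{R(H)}$ be centred Gaussian and let
$0<\alpha<1/2$. Suppose that either $\phi(H)\in S\setminus\{0\}$, or $\phi(H)=0$ and
$W\in S\setminus\{0\}$ almost surely. Then $P(T_n\ge\tilde\xi_n)\to0$, for both (i) and
(ii).
\end{theorem}

\begin{proof}
With $\tau_n=\sqrt n\,\phi(H)$, we have $T_n=\|\tau_n+W_n\|$ and
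$\tilde T_n=\|\tau_n+W_n\pm W_n^*\|$, the sign being plus for (i) and minus for (ii).
If $\phi(H)\neq0$, fix $w\in E$ and put $v=\phi(H)$. If $\phi(H)=0$, fix
$w\in S\setminus\{0\}$ and put $v=w$. By the Hahn--Banach theorem there are linear
functionals $e_n$ of norm one with $e_n(\tau_n+w)=\|\tau_n+w\|$. In both cases
$\bigl|e_n(v)-\|v\|\bigr|\le2\|w\|/\sqrt n$. So for large $n$ we have
$e_n(W^*)\ge\|v\|/3$ on the event $\{\|W^*-v\|<\|v\|/3\}$, which has positive
probability. The centred normal variables $e_n(W^*)$ therefore eventually have standard
deviation at least some $c>0$. Choose $\delta\in(0,1)$ with
$p:=P(N\ge3\delta/c)>\alpha$, for $N$ standard normal.

If $\|W_n-w\|<\delta$, then $\tilde T_n\ge T_n-2\delta\pm e_n(W_n^*)$. Hence
$1\{\tilde T_n>T_n\}\ge g_n(W_n^*)$, for $g_n=(\pm e_n/\delta-2)^+\wedge1$. Because
$-\delta g_n\in\BL(E)$, for such observations (outside a null set) and large $n$,
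\[
 P_Z(\tilde T_n>T_n)\ge-\EE_Z\bigl(-g_n(W_n^*)\bigr)^\oo
 \ge\EE g_n(W^*)-\frac{\beta(W_n^*,W^*)}{\delta}\ge p-\frac{\beta(W_n^*,W^*)}{\delta}.
\]
If $T_n\ge\tilde\xi_n$, then the left side is at most $\alpha$. By
Remark~\ref{rem:vector} it follows that
$P^\oo(T_n\ge\tilde\xi_n,\ \|W_n-w\|<\delta)\to0$.

As $w$ varies, the open balls so obtained cover almost all values of $W$. The law of
$W$ is separable, so for every $\epsilon>0$ some finite union $O$ of these balls has
$P(W\notin O)<\epsilon$. By the portmanteau theorem,
$\limsup P(T_n\ge\tilde\xi_n)\le\limsup P^\oo(W_n\notin O)<\epsilon$.
\end{proof}

\begin{remark}
The support and no-atom conditions in Theorem~2.12 of \cite{DGSV} are written for
$\GG_H$ and $\GG_{R(H)}$, but are applied in its proof to $W$ and $W^*$. Read in that
way, the theorem is contained in Theorem~\ref{thm:mismatch} under every alternative. It
is also contained under the null hypothesis when $W$ and $W^*$ have the same law, as in
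(i), or in (ii) with $R(H)=H$.

For (ii) under the null hypothesis, equality in law of $\|W\|$ and $\|W^*\|$ alone does
not suffice. Let $\phi$ be the mean in $\RR^2$ with the maximum norm, let $H$ be uniform
on $(\pm1,0)$, and let $R_n=R(H)$ be uniform on $(0,\pm1)$. Both norms are distributed
as $|N|$. Here $\tilde T_n=T_n\vee\|W_n^*\|$, so $\tilde\xi_n=T_n\vee q_n$, where $q_n$
tends to the $(1-\alpha)$-quantile of $|N|$. Thus $P(T_n\ge\tilde\xi_n)\to\alpha$.
\end{remark}

\appendix

\section{Measurability and tightness conventions}
\label{app}

This appendix checks that the assumptions and conclusions of Theorem~\ref{thm:main}
agree with those in \cite{DGSV}.

In that paper, conditional convergence means that the ordinary supremum of the terms in
\eqref{eq:beta} is bounded by measurable variables $B_n$ tending to zero. If this is so,
for any versions of the conditional expectations, then $\beta(Y_n,G)\le B_n$ almost
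surely. Conversely, for each $f$ we may redefine $\EE_Zf(Y_n)^\oo$ as $\EE f(G)$ on the
null set where the two differ by more than $\beta(Y_n,G)$. For these versions
$B_n=\beta(Y_n,G)$ is such a bound. No redefinition is needed if $Y_n=T_n^*$ is
measurable and the expectations are computed from its conditional law, because the
supremum over $\BL(\RR)$ can then be restricted to a countable subset.

A second convention discussed in \cite{DGSV} replaces $\EE_ZT^\oo$ by the outer integral
of $T$ over $Z$, for fixed observations. The proof of Theorem~\ref{thm:main} covers this
too. The inequalities in Step~2 then hold at all observations with $\rho_n(R_n)\le1/m$,
so that \eqref{eq:key} is valid with ordinary suprema, and Step~3 applies to their
measurable majorants.

Lemma~B.1 of \cite{DGSV} assumes that $U_n=\sqrt n\bigl(R_n-R(H)\bigr)$ is asymptotically
tight with limit points in $D_0$. This is used there to apply the unconditional
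Delta-method, and so is understood as follows: every subsequence has a further
subsequence along which $U_n\weak U$, for a tight Borel measurable $U$ with values in
$D_0$. A tight Borel law on a metric space is inner regular with respect to compact sets.
Hence there is a compact $K\subset D_0$ with $P(U\notin K)\le\epsilon$. The portmanteau
theorem, applied to the closed set $\{x:d(x,K)\ge\delta\}$, now gives \eqref{eq:tight}.

\end{document}
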